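\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\GS}{\mathcal{G}_{\mathscr{S}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\Cinfc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
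\newcommand{\esp}{\mathrm{e}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ssupp}{\operatorname{sing\,supp}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{\bf Hahn--Banach and closed range theorems for Colombeau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hahn--Banach theorem fails for modules over the ring $\Ct$ of complex generalized numbers. We determine when it holds for ranges of maps defined by nets of operators on the Colombeau module $\G_E$ of a Fr\'echet space $E$: this happens exactly when $E$ has the property $(\Omega)$ of Vogt and Wagner. For the algebras $\G(X)$ and $\GS(\R^n)$ we prove the closed range theorem with respect to the whole topological dual, and we characterize the global solvability of linear differential equations with arbitrary Colombeau coefficients. An operator with constant complex coefficients is surjective on $\G(X)$ if and only if it is surjective on the dual of $\Gc(X)$, if and only if it is surjective on $\D'(X\times\R)$. Finally, we answer Garetto's question on the two strong topologies of a dual.
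\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Garetto's theory of locally convex $\Ct$-modules \cite{G1,G2} provides every Colombeau algebra with a topological dual. These duals have been used for kernels, microlocal analysis and fundamental solutions \cite{G3,G4}, and the Banach--Steinhaus, open mapping and closed graph theorems are available \cite{G1,G5}. In distribution theory, however, the main use of duality is to solve equations. One studies the transposed operator and applies the Hahn--Banach theorem or the closed range theorem. These two tools have been missing in the Colombeau setting. There are norming functionals \cite[Proposition 3.23]{G1}, an extension theorem for functionals which are linear over a subfield of $\Ct$ \cite{May}, and one for closed edged submodules of Hilbert $\Ct$-modules \cite{GV}. On the other hand, Vernaeve showed under a set-theoretic assumption that the extension property fails in general \cite{V}. Sufficient conditions for local solvability were obtained in \cite{G6}.

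The aim of this paper is to supply both tools for the submodules which arise from linear equations, namely the ranges of \emph{basic} maps. These are the maps defined by a moderate net of operators, and they include all differential operators with Colombeau coefficients. Our main result (Theorem \ref{thm_HB}) says that the separation and extension theorems hold for the basic maps on $\G_E$ if and only if the Fr\'echet space $E$ has the property $(\Omega)$. The spaces underlying the usual Colombeau algebras have this property. The sections are organized as follows.

Section 1 translates $(\Omega)$ into a statement on nets: a net which is moderate for one sufficiently large seminorm can be approximated by nets which are moderate for all of them. Section 2 proves the main result. It also shows that $(\Omega)$ decides when the passage from $E$ to $\G_E$ preserves short exact sequences.

Section 3 deals with functionals which are not assumed to be given by nets (cf.\ the conjecture in \cite[Section 4]{GV}). The classical Hahn--Banach theorem cannot be applied to them for fixed $\eps$, and we construct an approximate projection instead. This yields the extension of arbitrary functionals from closed ranges (Theorem \ref{thm_ext}) and the closed range theorem (Theorem \ref{thm_CR}). Both apply when the underlying spaces are hilbertizable, in particular when they are nuclear.

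Section 4 is about differential equations on an open set $X\subseteq\R^n$. Theorem \ref{thm_solv} characterizes surjectivity on $\G(X)$ for every linear operator with coefficients in $\G(X)$. Theorem \ref{thm_const} is the counterpart, for $\G(X)$ and for the whole dual of $\Gc(X)$, of the existence theorems of Malgrange and H\"ormander for constant coefficients. Together with an example of Kalmes \cite{K2} it shows that global solvability in the Colombeau algebra is strictly stronger than global solvability in $\D'(X)$.

Section 5 settles the question left open in \cite[Remark 2.11]{G1}, whether the topologies $\beta$ and $\beta_b$ on a dual always coincide. They do for all ultra-pseudo-normed modules and all modules $\G_E$, but they differ for a suitable Fr\'echet $\Ct$-module.

Several ideas come from earlier work. The property $(\Omega)$ is due to Vogt and Wagner \cite{VW}, and Proposition \ref{prop_exact} is modelled on Vogt's theorem on vector-valued solutions \cite{Vogt}. That circle of ideas was used for algebras of Colombeau type in \cite{DVV}. Our diagonal arguments are a form of the saturation principle of \cite{OV}. The proof of Theorem \ref{thm_const} uses H\"ormander's methods \cite[Chapter X]{H} and shifted fundamental solutions, for which see \cite{DK2}. We do not treat operators which are not basic, and the inductive limit $\Gc(X)$ is considered only for constant coefficients.

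\section{Nets and the property $(\Omega)$}
\subsection{Notation and elementary tools}
We use the terminology of \cite{G1}. For a seminorm $p$ and an arbitrary net $x=(x_\eps)_{\eps\in(0,1]}$ we put
\[
\mP(x)=\limsup_{\eps\to0}\,p(x_\eps)^{1/\log(1/\eps)}\in[0,+\infty].
\]
The seminorms $p_k,q,q_l$ give $\mP_k,\mQ,\mQ_l$ in the same way, and the absolute value gives $|\cdot|_\esp$. These functions satisfy the ultrametric inequality. A net is moderate if $\mP(x)<\infty$ for all continuous $p$, and negligible if $\mP(x)=0$ for all of them. The module $\G_E$ is the quotient of the moderate nets by the negligible ones, and it is topologized by the $\mP$'s. We often use one letter for a net and its class. We write $\varrho=[(\eps)_\eps]$, so that $\mP(\varrho^ax)=\esp^{-a}\mP(x)$, and $1_S\in\Ct$ for the class of the characteristic function of $S\subseteq(0,1]$.

In Sections 1--3, $E$ is a Fr\'echet space with an increasing fundamental sequence of seminorms $(p_k)_k$ and closed unit balls $U_k$. Then $\G_E$ is a Fr\'echet $\Ct$-module \cite[Proposition 3.4]{G1}. A net is \emph{$k$-moderate} if $\mP_k(x)<\infty$.

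Let $F$ be locally convex. A map $T:\G_E\to\G_F$ is \emph{basic} \cite{G3} if it is induced by a net of continuous linear maps $T_\eps:E\to F$ with the following property: for each continuous seminorm $q$ on $F$ there are $k,N$ such that
\[
q(T_\eps x)\le\eps^{-N}p_k(x)\qquad\text{for all $x\in E$ and all small $\eps$}.
\]
We then say that $k$ \emph{controls} $q\circ T$. We have $\mQ(Tx)\le\esp^N\mP_k(x)$ for every $k$-moderate net $x$. The transpose of $T$ is the map $T^t:\LL(\G_F,\Ct)\to\LL(\G_E,\Ct)$, $v\mapsto v\circ T$.

Three elementary facts will be used throughout.
\begin{itemize}
\item[(D)] Suppose that, for each $n$, a statement $\pi(n,\eps)$ is true for all small $\eps$. Then there is a function $n(\eps)\to\infty$ such that $\pi(n(\eps),\eps)$ is true for all small $\eps$.
\item[(O)] A continuous homomorphism from a complete metrizable abelian group into a metrizable one is open, provided the closure of the image of each neighborhood of $0$ is a neighborhood of $0$. A continuous $\Ct$-linear surjection between Fr\'echet $\Ct$-modules is open \cite{G5}.
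\item[(T)] Countably many subsets $S_i$ of $(0,1]$ accumulating at $0$ can be shrunk to pairwise disjoint sets which still accumulate at $0$. For such disjoint sets, a \emph{transversal} is a set $D\subseteq\bigcup_iS_i$ which accumulates at $0$ and meets each $S_i$ in at most one point. We have $1_D\neq0$ and $1_D1_{S_i}=0$. If $c\in\Ct$ and $1_{S_i}c=0$ for all $i$, then $1_Dc=0$ for some transversal $D$.
\end{itemize}
For the last assertion, choose $\eps_i\in S_i$ with $\eps_i<1/i$ and $|c_{\eps_i}|\le\eps_i^i$.

\begin{lemma}\label{lem_diag}
Let $k_0<k_1<\cdots$ and $\delta>0$. Let $x^i$ be nets in $E$ with $\mP_{k_i}(x^{i+1}-x^i)\le\delta$ for all $i$. Then there is a net of the form $x_\eps=x^{n(\eps)}_\eps$ such that $\mP_{k_i}(x-x^i)\le\delta$ for all $i$.
\end{lemma}
\begin{proof}
We have $\mP_{k_i}(x^n-x^i)\le\delta$ for $i\le n$. Apply (D) to the statement that $p_{k_i}(x^n_\eps-x^i_\eps)\le(\delta+1/n)^{\log(1/\eps)}$ for all $i\le n$.
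\end{proof}

\subsection{Approximation by moderate nets}
\begin{definition}[\cite{VW}]
The space $E$ has the property $(\Omega)$ if for every $k$ there is $k'>k$ such that for every $j$ there are $C,s>0$ with
\begin{equation}\label{Omega}
U_{k'}\subseteq t\,U_k+Ct^{-s}U_j\qquad\text{for all }t\in(0,1).
\end{equation}
\end{definition}
The notation $k'$ will always refer to this definition. Cutting off and mollifying shows that $\Cinf(X)$, $\mathscr{S}(\R^n)$ and $W^{\infty,p}(\R^n)$ have $(\Omega)$. These spaces give the algebras $\G(X)$, $\GS(\R^n)$ and $\G_{p,p}(\R^n)$. Countable products of Banach spaces have $(\Omega)$ as well.

\begin{lemma}\label{lem_approx}
Let $E$ have $(\Omega)$. For every $k$ and $\delta>0$ there is a bounded set $B\subseteq\G_E$ such that each net $x$ with $\mP_{k'}(x)\le1$ satisfies $\mP_k(x-u)\le\delta$ for some $u\in B$. In particular, every $k'$-moderate net is a $\mP_k$-limit of moderate nets.
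\end{lemma}
\begin{proof}
Put $k_0=k$, $k_{i+1}=k_i'$, $x^0=x$ and $c_0=1$. Choose $b>0$ with $\esp^{-b}\le\delta$. Suppose that $\mP_{k_{i+1}}(x^i)\le c_i$ with $c_i\ge1$. Then $x^i_\eps\in\eps^{-a}U_{k_{i+1}}$ for small $\eps$, where $a=1+\log c_i$. Apply \eqref{Omega} to the index $k_i$, with $j=k_{i+2}$ and $t=\eps^{a+b}$. This gives a net $x^{i+1}$ such that
\[
\mP_{k_i}(x^{i+1}-x^i)\le\delta,\qquad \mP_{k_{i+2}}(x^{i+1})\le c_{i+1}:=\esp^{a+s(a+b)}.
\]
The numbers $c_i$ do not depend on $x$. Lemma \ref{lem_diag} provides a net $u$ with $\mP_{k_i}(u-x^i)\le\delta$ for all $i$. Hence $\mP_k(u-x)\le\delta$ and $\mP_{k_i}(u)\le\max\{\delta,c_i\}$. The last assertion follows on multiplying by a power of $\varrho$.
\end{proof}

All our counterexamples on $\G_E$ come from the next lemma.

\begin{lemma}\label{lem_fail}
Suppose that $E$ does not have $(\Omega)$. Then there are an index $k$, pairwise disjoint sets $S_1,S_2,\dots$ accumulating at $0$, and nets $x$ in $E$ and $y$ in $E'$, both vanishing outside $S=\bigcup_iS_i$, such that
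\begin{itemize}
\item[(i)] $|y_\eps|\le\eps^{-1}p_k$, so that $y$ is a basic functional;
\item[(ii)] $p_i(x_\eps)\le1$ and $y_\eps(x_\eps)=1$ for $\eps\in S_i$;
\item[(iii)] $1_{S_i}y(u)=0$ for all $i$ and all $u\in\G_E$.
\end{itemize}
For each transversal $D$ the net $1_Dx$ is moderate, and $y(1_Dx)=1_D$.
\end{lemma}
\begin{proof}
There is $k$ such that for each $i$ there is $j=j(i)$ for which the inclusion $U_i\subseteq tU_k+Ct^{-s}U_j$ fails for some $t\in(0,1)$, whatever $C$ and $s$ are. Fix $i$, take $s=n$ and $C=n^n$, and put $\eps=t/n$. We obtain $x_\eps\in U_i$ outside $W=tU_k+\eps^{-n}U_j$. The classical Hahn--Banach theorem gives $y_\eps\in E'$ with $y_\eps(x_\eps)=1$ and $|y_\eps|\le1$ on $W$. Thus $|y_\eps|\le\eps^{-1}p_k$ and $|y_\eps|\le\eps^np_j$.

As $n\to\infty$ these values of $\eps$ tend to $0$. Let $S_i$ be a strictly decreasing subsequence of them. By (T) the sets $S_i$ may be taken disjoint. Then (i)--(iii) hold. Along a transversal the index $i$ tends to infinity as $\eps\to0$, so the last assertion follows from (ii).
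\end{proof}

\section{The Hahn--Banach theorem for basic maps}
\begin{theorem}\label{thm_HB}
For a Fr\'echet space $E$ the following are equivalent.
\begin{itemize}
\item[(i)] $E$ has the property $(\Omega)$.
\item[(ii)] For every basic map $T:\G_E\to\G_F$ and every $f\notin\overline{\ran T}$, there is $v\in\LL(\G_F,\Ct)$ which vanishes on $\ran T$ but not at $f$.
\item[(iii)] For every basic map $T:\G_E\to\G_F$, each continuous $\Ct$-linear functional $g$ on $\ran T$ for which $g\circ T$ is basic extends to an element of $\LL(\G_F,\Ct)$.
\item[(iv)] For every Fr\'echet space $F$ containing $E$ as a closed subspace, the map $\G_F\to\G_{F/E}$ is surjective.
\end{itemize}
If (i) holds, the functionals in (ii) and (iii) can be chosen basic. If (i) fails, then (ii) and (iii) fail already for $F=\C$.
\end{theorem}
The proof is divided among the four propositions of this section.

\subsection{Separation and extension}
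The implication (i)$\Rightarrow$(ii) is the case $p=0$ of the following statement.

\begin{proposition}\label{prop_sep}
Let $E$ have $(\Omega)$, let $T:\G_E\to\G_F$ be basic and let $p$ be a continuous seminorm on $E$. Suppose that $f\in\G_F$ is not in the closure of $\{Tu:\ u\in\G_E,\ \mP(u)\le1\}$. Then there is a basic functional $v$ on $\G_F$ such that $|v(f)|_\esp=1$ and $|v(Tu)|_\esp\le\mP(u)$ for all $u\in\G_E$.
\end{proposition}
\begin{proof}
There are a continuous seminorm $q$ and $m\in\N$ such that
\begin{equation}\label{far}
\mQ(f-Tu)>\esp^{-m}\qquad\text{whenever $u\in\G_E$ and $\mP(u)\le1$}.
\end{equation}
Choose $k$ which controls $q\circ T$ and satisfies $\mP\le\mP_k$. Consider the absolutely convex neighborhoods of $0$ in $F$
\[
W_{n,\eps}=\{T_\eps x+z:\ p(x)\le1,\ p_{k'}(x)\le\eps^{-n},\ q(z)\le\eps^m\}.
\]
Suppose that, for some $n$, we had $f_\eps\in W_{n,\eps}$ for all small $\eps$. Then there would be a $k'$-moderate net $x$ with $\mP(x)\le1$ and $\mQ(f-Tx)\le\esp^{-m}$. By Lemma \ref{lem_approx} we could replace $x$ by a moderate net with the same two bounds, contrary to \eqref{far}.

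Hence there is a strictly decreasing sequence $\eps_n\to0$ with $f_{\eps_n}\notin W_{n,\eps_n}$. Choose $v_{\eps_n}\in F'$ with $v_{\eps_n}(f_{\eps_n})=1$ and $|v_{\eps_n}|\le1$ on $W_{n,\eps_n}$. Put $v_\eps=0$ for all other $\eps$. Then $|v_\eps|\le\eps^{-m}q$, so $v$ is basic. Moreover
\[
|v_{\eps_n}(T_{\eps_n}x)|\le\max\{p(x),\ \eps_n^np_{k'}(x)\},\qquad x\in E,
\]
and the second term is negligible on every moderate net.
\end{proof}

\begin{proposition}\label{prop_basic_ext}
Let $E$ have $(\Omega)$ and let $T:\G_E\to\G_F$ be basic. Let $w$ be a basic functional on $\G_E$ with $|w(u)|_\esp\le C\mQ(Tu)$ for all $u$. Then $w=v\circ T$ for a basic functional $v$ satisfying $|v(f)|_\esp\le C\mQ(f)$ for all $f\in\G_F$.
\end{proposition}
\begin{proof}
Multiplying by a power of $\varrho$, we may assume $C=1$. Let $k$ control both $|w|$ and $q\circ T$. By Lemma \ref{lem_approx}, the inequality $|w(x)|_\esp\le\mQ(Tx)$ holds for all $k'$-moderate nets. We claim that, for each $n\ge1$ and all small $\eps$,
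\begin{equation}\label{dom}
|w_\eps(x)|\le\eps^{-1/n}q(T_\eps x)+\eps^np_{k'}(x),\qquad x\in E.
\end{equation}
Otherwise choose counterexamples $x_\eps$ along a null sequence, normalized by $w_\eps(x_\eps)=1$, and put $x_\eps=0$ elsewhere. This net is $k'$-moderate, with $|w(x)|_\esp=1$ and $\mQ(Tx)\le\esp^{-1/n}$. This is a contradiction.

By (D), the estimate \eqref{dom} holds with $n=n(\eps)\to\infty$. Apply the classical Hahn--Banach theorem to the subspace $\{(T_\eps x,x):x\in E\}$ of $F\times E$. We get $w_\eps=v_\eps\circ T_\eps+r_\eps$ with $|v_\eps|\le\eps^{-1/n(\eps)}q$ and $|r_\eps|\le\eps^{n(\eps)}p_{k'}$. The net $(v_\eps)_\eps$ defines the required functional.
\end{proof}

This proves (i)$\Rightarrow$(iii). We turn to the converse implications.

\begin{proposition}\label{prop_counter}
If $E$ does not have $(\Omega)$, there is a basic map $T:\G_E\to\Ct$ for which both (ii) and (iii) of Theorem \ref{thm_HB} fail.
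\end{proposition}
\begin{proof}
Take $S_i,S,x,y$ from Lemma \ref{lem_fail}, and choose $z\in E'$ and $x_0\in E$ with $z(x_0)=1$. Let $a_\eps=\eps^i$ on $S_i$ and $a_\eps=1$ outside $S$, and put $T=y+az$. We have $1_Da=0$ for every transversal $D$. Therefore the range of $T$ contains
\[
1_{S_i}=T(\varrho^{-i}1_{S_i}x_0),\qquad 1-1_S=T((1-1_S)x_0),\qquad 1_D=T(1_Dx).
\]
Every $\Ct$-linear functional on $\Ct$ is multiplication by some $c\in\Ct$. If $c\ne0$, then $|c_\eps|\ge\eps^m$ along a null sequence, for some $m$. A subsequence lies in one $S_i$, or lies outside $S$, or is a transversal. So no nonzero functional vanishes on $\ran T$.

On the other hand, for each $u\in\G_E$,
\begin{equation}\label{columns}
1_{S_i}Tu=\varrho^i1_{S_i}z(u)\longrightarrow0\qquad\text{as }i\to\infty.
\end{equation}
Hence $|1-Tu|_\esp\ge1$, and $1\notin\overline{\ran T}$. Thus (ii) fails.

By \eqref{columns}, the series $g(b)=\sum_i1_{S_i}b$ converges for $b\in\ran T$. We have $|g(b)|_\esp\le|b|_\esp$, and $g\circ T=1_Sa\,z$ is basic. Suppose that multiplication by $c$ extends $g$. Then $1_{S_i}(c-1)=0$ for all $i$, so $1_Dc=1_D$ for some transversal $D$, by (T). But $1_Dc=g(1_D)=0$. Thus (iii) fails.
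\end{proof}

\subsection{Exact sequences}
\begin{proposition}\label{prop_exact}
Let $E$ be a closed subspace of a Fr\'echet space $F$, and let $T:\G_F\to\G_{F/E}$ be induced by the quotient map. Then $\ker T=\G_E$. If $E$ has $(\Omega)$, then $T$ is surjective. If $T$ is surjective and $F$ has $(\Omega)$, then $E$ has $(\Omega)$.
\end{proposition}
\begin{proof}
We write $p_k$ for the seminorms of $F$ and for their restrictions to $E$, and $q_k$ for the quotient seminorms. If $Tu=0$, then for each $n$ and small $\eps$ the $p_n$-distance from $u_\eps$ to $E$ is less than $\eps^n$. By (D), $u$ has a representative in $E$. This proves the first assertion.

Let $E$ have $(\Omega)$, put $k_{i+1}=k_i'$, and let $f$ be a moderate net in $F/E$. For each $i$ choose a $k_{i+1}$-moderate net $u^i$ in $F$ which lifts $f$. The difference $u^{i+1}-u^i$ is a $k_{i+1}$-moderate net in $E$. By Lemma \ref{lem_approx} we can subtract moderate nets in $E$ successively from $u^1,u^2,\dots$ so that $\mP_{k_i}(u^{i+1}-u^i)\le1$ for all $i$. The net given by Lemma \ref{lem_diag} is moderate and lifts $f$.

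Finally, suppose that $T$ is surjective and that $F$ has $(\Omega)$ while $E$ does not. Take $k,S_i,x,y$ from Lemma \ref{lem_fail}. By (O) there are $l\ge k$ and $C\ge1$ such that, for every $\delta>0$, each $f$ with $\mQ_l(f)\le\delta$ has a preimage with $\mP_k\le C\delta$. Let $i=l'$, computed in $F$. The net $1_{S_i}x$ is $i$-moderate, so there is $u\in\G_F$ with $\mP_l(u-1_{S_i}x)\le\delta$. Since $x$ is a net in $E$, we have $\mQ_l(Tu)\le\delta$. Hence $Tu=Tu_1$ with $\mP_k(u_1)\le C\delta$. Now $z=u-u_1\in\G_E$ and $\mP_k(z-1_{S_i}x)\le C\delta$. Lemma \ref{lem_fail} gives
\[
1=|1_{S_i}\,y(1_{S_i}x-z)|_\esp\le\esp\,C\delta,
\]
which is false for small $\delta$.
\end{proof}

Every Fr\'echet space is a closed subspace of a countable product of Banach spaces. Proposition \ref{prop_exact} therefore gives (i)$\Leftrightarrow$(iv), and Theorem \ref{thm_HB} is proved.

\section{The closed range theorem}
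In this section $F$ is a Fr\'echet space with increasing seminorms $(q_l)_l$. A Fr\'echet space is \emph{hilbertizable} if its seminorms can be chosen to come from semi-inner products. We then make this choice and write $E_k$ for the Hilbert space obtained by completing $E/\ker p_k$. Nuclear Fr\'echet spaces, such as $\Cinf(X)$ and $\mathscr{S}(\R^n)$, are hilbertizable.

\subsection{Extension of arbitrary continuous maps}
\begin{theorem}\label{thm_ext}
Let $E$ and $F$ be hilbertizable, let $E$ have $(\Omega)$, and let $T:\G_E\to\G_F$ be a basic map with closed range. Then every continuous $\Ct$-linear map $g$ from $\ran T$ into a complete ultra-pseudo-normed $\Ct$-module $\mB$ has a continuous $\Ct$-linear extension to $\G_F$.
\end{theorem}
\begin{proof}
Put $N=\ran T$, and choose $l$ and $C$ with $\|g(f)\|\le C\mQ_l(f)$ on $N$. We shall construct a basic map which fixes $N$ and takes its values in the $\mQ_l$-closure of $N$.

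\emph{Step 1.} Let $k$ control $q_l\circ T$. By (O) there are $l_1\ge l$ and $c>0$ such that each $f\in N$ with $\mQ_{l_1}(f)\le1$ equals $Tu$ for some $u$ with $\mP_{k'}(u)\le c$. By Lemma \ref{lem_approx}, for each $m\in\N$ there is a bounded set $B_m\subseteq\G_E$ such that
\begin{equation}\label{quasi}
f\in N,\ \mQ_{l_1}(f)\le1\quad\Longrightarrow\quad\mQ_l(f-Tu)<\esp^{-m}\ \text{ for some }u\in B_m.
\end{equation}
Let $k_1$ control $q_{l_1}\circ T$, put $j=k_1'$, and choose $c_m$ with $\mP_j<\esp^{c_m}$ on $B_m$.

Let $H$ be the Hilbert space associated with $q_{l_1}$. The seminorm $q_l$ extends continuously to $H$. We regard elements of $\G_F$ as elements of $\G_H$, and denote by $\overline N$ the $\mQ_l$-closure of $N$ in $\G_H$. The map $g$ induces a $\Ct$-linear map $\overline g:\overline N\to\mB$ with the same bound. For small $\eps$, $T_\eps$ induces a bounded operator $E_j\to H$. The density of $E$ in $E_j$ and Lemma \ref{lem_approx} show that
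\begin{equation}\label{star}
\text{if $x$ is a moderate net in $E_j$, then $Tx$ is a $\mQ_{l_1}$-limit of elements of $N$.}
\end{equation}

\emph{Step 2.} Let $\Pi_{n,\eps}$ be the spectral projection of the operator $T_\eps T_\eps^*$ on $H$ for the interval $[\eps^{2n},\infty)$. Then
\begin{equation}\label{tail}
\|(1-\Pi_{n,\eps})T_\eps\|\le\eps^n.
\end{equation}
Moreover, $\Pi_{n,\eps}h$ is the image under $T_\eps$ of a vector in $E_j$ of norm at most $\eps^{-n}\|h\|$. We claim that for all $n$ and $m$ the following holds for small $\eps$:
\begin{equation}\label{claim}
\forall h\in H,\ \|h\|\le1\quad\exists x\in E:\qquad p_j(x)\le\eps^{-c_m},\quad q_l(\Pi_{n,\eps}h-T_\eps x)\le\eps^m.
\end{equation}
The point is that $c_m$ does not depend on $n$.

Suppose that the claim fails. Let $h$ be a net which consists of counterexamples along a null sequence and vanishes elsewhere. By \eqref{star} there is $f\in N$ with $\mQ_{l_1}(\Pi_nh-f)<\esp^{-m}$. Then $\mQ_{l_1}(f)\le1$, so \eqref{quasi} gives $u\in B_m$ with $\mQ_l(\Pi_nh-Tu)<\esp^{-m}$. For small $\eps$ the vector $x=u_\eps$ satisfies the inequalities in \eqref{claim}. This contradicts the choice of $h$.

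\emph{Step 3.} By (D) there is $n(\eps)\to\infty$ such that, for small $\eps$, \eqref{claim} holds for $n=n(\eps)$ and all $m\le n(\eps)$. The projections $\Pi_{n(\eps),\eps}$ define a basic map $\Pi$ on $\G_H$.

If $\|h_\eps\|\le1$, then for every $m$ there is a $j$-moderate net $x$ with $\mQ_l(\Pi h-Tx)\le\esp^{-m}$. By \eqref{star}, $\Pi h\in\overline N$. Multiplying by powers of $\varrho$, we get $\Pi(\G_H)\subseteq\overline N$. By \eqref{tail}, $\Pi Tu=Tu$ in $\G_H$ for all $u\in\G_E$. Therefore $f\mapsto\overline g(\Pi f)$ extends $g$. It is continuous because $\|\overline g(\Pi f)\|\le C\mQ_{l_1}(f)$.
\end{proof}

The hypothesis $(\Omega)$ is necessary here too, even for inclusions.

\begin{proposition}
Let $E$ be hilbertizable without $(\Omega)$, and embed $E$ diagonally in $F=\prod_kE_k$. Then there is a continuous $\Ct$-linear map from $\G_E$ into a complete ultra-pseudo-normed module which has no continuous $\Ct$-linear extension to $\G_F$.
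\end{proposition}
\begin{proof}
Take $k,S_i,x,y$ from Lemma \ref{lem_fail}. Let $\mB$ be the closure of the image of $\G_E$ in $\G_{E_k}$, and let $g:\G_E\to\mB$ be the canonical map. The functional $y$ is defined and continuous on $\mB$, and $1_{S_i}y=0$ there.

Suppose that $\widetilde g$ is an extension of $g$. By continuity there is $l$ such that $\widetilde g(u)$ depends only on the components of $u$ of index at most $l$. For $\eps\in\bigcup_{i\ge l}S_i$, let $u_\eps\in F$ agree with $x_\eps$ in these components and vanish in the others. Put $u_\eps=0$ for all other $\eps$. This net is moderate, and $c=y(\widetilde g(u))$ satisfies $1_{S_i}c=0$ for all $i$. But for every transversal $D$ we have $1_Dc=y(g(1_Dx))=1_D$. This contradicts (T).
\end{proof}

\subsection{Closed range and surjectivity}
For $w\in\LL(\G_E,\Ct)$, let $\|w\|_k$ be the least $C$ such that $|w(u)|_\esp\le C\mP_k(u)$ for all $u$. We put $\|w\|_k=\infty$ if there is no such $C$. The functionals with $\|w\|_k<\infty$ form a complete ultra-pseudo-normed module $\LL_k$ \cite[Proposition 3.19]{G1}. We use the same notation for $F$, and $\perp$ denotes annihilators.

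\begin{theorem}\label{thm_CR}
Let $E$ and $F$ be hilbertizable and let $E$ have $(\Omega)$. For a basic map $T:\G_E\to\G_F$ the following are equivalent:
\begin{itemize}
\item[(i)] $\ran T$ is closed;
\item[(ii)] $\ran T=(\ker T^t)^\perp$;
\item[(iii)] $\ran T^t=(\ker T)^\perp$;
\item[(iv)] $\ran T^t$ is closed for the weak topology $\sigma(\LL(\G_E,\Ct),\G_E)$;
\item[(v)] $\ran T^t$ is closed for the topology of uniform convergence on bounded sets.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) follows from Theorem \ref{thm_HB}. Assume (i). By (O), each $w\in(\ker T)^\perp$ has the form $g\circ T$ with $g$ continuous on $\ran T$. Theorem \ref{thm_ext} then gives (iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear.

Assume (v) and fix $k$. The module $R=\LL_k\cap\ran T^t$ is complete for $\|\cdot\|_k$. It is the union of the additive subgroups
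\[
Z_l=R\cap\{T^tv:\ \|v\|_l\le\esp^l\},\qquad l\in\N.
\]
By Baire's theorem, the closure of some $Z_l$ contains a ball $\{w\in R:\|w\|_k\le r\}$ with $r>0$. It follows that
\begin{equation}\label{baire}
|w(u)|_\esp\le r^{-1}\esp^l\,\mQ_l(Tu)\qquad\text{for $u\in\G_E$ and $w\in R$ with $\|w\|_k\le1$}.
\end{equation}
Let $f=Tu$ satisfy $\mQ_l(f)<r\esp^{-l}$. Suppose that $f$ is not in the closure of $T\{\mP_k\le1\}$. Proposition \ref{prop_sep} gives $v$ with $\|T^tv\|_k\le1$ and $|T^tv(u)|_\esp=1$, contrary to \eqref{baire}. By (O), $T$ is therefore open onto its range. So $\ran T$ is isomorphic to the complete module $\G_E/\ker T$, and it is closed.
\end{proof}

For surjectivity no Hilbert structure is needed, and basic functionals suffice.

\begin{corollary}\label{cor_onto}
Let $E$ have $(\Omega)$. A basic map $T:\G_E\to\G_F$ is surjective if and only if for every $k$ there are $l$ and $C>0$ such that
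\[
\|v\|_l\le C\|T^tv\|_k\qquad\text{for all basic }v\in\LL(\G_F,\Ct).
\]
\end{corollary}
\begin{proof}
The condition is necessary by (O). If it holds, Proposition \ref{prop_sep} shows that each $f$ with $\mQ_l(f)<1/C$ lies in the closure of $T\{\mP_k\le1\}$. By (O), $T$ is open. Its range is then an absorbent submodule, and so equals $\G_F$.
\end{proof}

\begin{example}
Multiplication by a polynomial $P\neq0$ is a topological embedding of $\mathscr{S}(\R^n)$ into itself \cite{Hdiv}. It therefore induces an injective map with closed range on $\GS(\R^n)$. By Theorem \ref{thm_CR}, every element of $\LL(\GS(\R^n),\Ct)$, basic or not, can be divided by $P$. After a Fourier transformation, $P(D)$ is surjective on this dual.
\end{example}

\section{Global solvability of differential equations}
Let $X\subseteq\R^n$ be open. For $K\Subset X$ let $\mP_{K,k}$ be the ultra-pseudo-seminorm of the $\mathcal{C}^k$-norm on $K$. On $\Gc(X)$ we put $\mP_{X,k}=\sup_K\mP_{K,k}$.

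\subsection{Operators with Colombeau coefficients}
The elements of $\LL(\G(X),\Ct)$ are the compactly supported elements of $\LL(\Gc(X),\Ct)$ \cite{G2}. For such a functional $v$, let $|v|_k\in[0,\infty]$ be the best constant in $|v(u)|_\esp\le C\mP_{X,k}(u)$, $u\in\Gc(X)$. Let $\|v\|_{K,k}$ be the norm dual to $\mP_{K,k}$. We always have $|v|_k\le\|v\|_{K,k}$. Multiplication by a cut-off function shows that equality holds if $\supp v\subseteq\inte K$. Also, $\|v\|_{K,k}<\infty$ implies $\supp v\subseteq K$.

\begin{theorem}\label{thm_solv}
A linear differential operator $P$ with coefficients in $\G(X)$ is surjective on $\G(X)$ if and only if the following two conditions hold.
\begin{itemize}
\item[(A)] For all $K\Subset X$ and $k$ there are $l$ and $C$ such that $|v|_l\le C|P^tv|_k$ for every basic $v\in\LL(\G(X),\Ct)$ supported in $K$.
\item[(B)] For all $K\Subset X$ and $k$ there is $L\Subset X$ such that every basic $v\in\LL(\G(X),\Ct)$ with $\supp P^tv\subseteq K$ and $|P^tv|_k<\infty$ is supported in $L$.
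\end{itemize}
Condition (A) alone holds if and only if, for all $f\in\G(X)$ and $K\Subset X$, the equation $Pu=f$ has a solution in a neighborhood of $K$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor_onto}, surjectivity means that for all $K,k$ there are $L,l,C$ with
\begin{equation}\label{est}
\|v\|_{L,l}\le C\|P^tv\|_{K,k}\qquad\text{for all basic }v.
\end{equation}
Apply \eqref{est} to a compact neighborhood of $K$. This gives (B), and it gives (A) because $\supp P^tv\subseteq\supp v$. Conversely, assume (A) and (B), and let the right-hand side of \eqref{est} be finite. By (B), $v$ is supported in a compact set depending only on $K$ and $k$. Condition (A) for this set gives \eqref{est}, with $L$ a compact neighborhood of it.

For $\chi\in\Cinfc(X)$ consider the basic map
\[
T_\chi:\G(X)^2\to\G(X),\qquad T_\chi(u,z)=Pu+(1-\chi)z.
\]
If $Pu=f$ near $\supp\chi$, then $f=T_\chi(u,f-Pu)$. If $f=T_\chi(u,z)$, then $Pu=f$ in the interior of $\{\chi=1\}$. So solvability near every compact set is equivalent to the surjectivity of all $T_\chi$.

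We have $T_\chi^tv=(P^tv,(1-\chi)v)$. If $T_\chi$ is surjective and $\chi=1$ near $K$, Corollary \ref{cor_onto} gives (A) for $K$. Conversely, $\|(1-\chi)v\|_{K,k}<\infty$ implies $\supp v\subseteq K\cup\supp\chi$. Hence (A) gives the estimate required in Corollary \ref{cor_onto}.
\end{proof}

The same proof applies to systems. Condition (B) cannot be omitted, even for an ordinary differential equation with leading coefficient $1$.

\begin{example}
Let $S_i$ be disjoint sets accumulating at $0$, and let $\psi\in\Cinfc((0,1))$ be nonnegative and nonzero. Put $a_\eps(t)=\eps^{-1}\psi(t-i)$ for $\eps\in S_i$, and $a_\eps=0$ otherwise. Let $P=\frac{d}{dt}-a$ on $\R$. Since $a_\eps\ge0$, the formula $u(t)=-\int_t^R\exp(-\int_t^sa)f(s)\,ds$ gives a moderate solution of $Pu=f$ on $(-\infty,R)$. So (A) holds. However, the basic functionals
\[
v_i(u)=1_{S_i}\int_0^{i+1}\exp\Big(-\int_0^ta\Big)u(t)\,dt
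\]
satisfy $P^tv_i=-1_{S_i}\delta_0$ and $\supp v_i\supseteq[0,i]$. Thus (B) fails, and $P$ is not surjective on $\G(\R)$.
\end{example}

\subsection{Operators with constant coefficients}
Let $P\ne0$ be a polynomial with complex coefficients, and let $D=-i\partial$. We write $P^+(D)$ for the operator $P(D)$ acting on functions of $(x,s)\in X\times\R$. By H\"ormander's theorem \cite[Corollary 10.7.10]{H}, $P^+(D)$ is surjective on $\D'(X\times\R)$ if and only if $X\times\R$ is $P^+$-convex for supports and for singular supports. These conditions say that if the support of $P^+(-D)w$ lies in a fixed compact subset of $X\times\R$, then so does that of $w$, and likewise for singular supports. Here $w$ ranges over $\Cinfc(X\times\R)$ and $\E'(X\times\R)$, respectively.

\begin{theorem}\label{thm_const}
The following are equivalent:
\begin{itemize}
\item[(i)] $P(D)$ is surjective on $\G(X)$;
\item[(ii)] $P(D)$ is surjective on $\LL(\Gc(X),\Ct)$;
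\item[(iii)] for every $f\in\G(X)$ the equation $P(D)u=f$ has a solution in $\LL(\Gc(X),\Ct)$;
\item[(iv)] for every $K\Subset X$ there is $L\Subset X$ such that $v\in\Gc(X)$ and $\supp P(-D)v\subseteq K$ imply $\supp v\subseteq L$;
\item[(v)] $P^+(D)$ is surjective on $\D'(X\times\R)$.
\end{itemize}
\end{theorem}
For (ii) we need fundamental solutions which are small on a given compact set.

\begin{lemma}\label{lem_fund}
Assume (v). For each $K\Subset X$ there is $L(K)\Subset X$ with the following property. Given $y\in X\setminus L(K)$, $M\Subset X$ and $k,m\in\N$, there are $\Gamma_\eps\in\D'(\R^n)$ such that
\begin{itemize}
\item[(a)] $P(D)\Gamma_\eps=\delta_y$ near $M$;
\item[(b)] $\Gamma_\eps$ is $\mathcal{C}^k$ near $K$, and its $\mathcal{C}^k$-norm on $K$ is $O(\eps^m)$;
\item[(c)] for some $N$, the distributions $\eps^N\Gamma_\eps$ have order at most $N$, with bounds uniform in $\eps$ on each compact set.
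\end{itemize}
One can take $L(\emptyset)=\emptyset$.
\end{lemma}
\begin{proof}
For $K=\emptyset$ use a translate of a fundamental solution of finite order. Otherwise let $\widetilde K$ be a compact neighborhood of $K\times[-1,1]$ in $X\times\R$. Let $\widetilde L$ be a compact set given by $P^+$-convexity for singular supports, and let $L(K)$ be its projection on $X$. Let $\widetilde M\subseteq X\times\R$ be a compact neighborhood of $(M\cup\{y\})\times[-1,1]$, and put $Q=P^+(-D)$.

For $\nu\in\N$, consider the Fr\'echet space of all $w\in H^{-\nu}(\R^{n+1})$ supported in $\widetilde M$ such that $Qw$ belongs to $H^{-\nu}$ and is smooth outside $\widetilde K$. All its elements are smooth outside $\widetilde L$. Moreover $\|w\|_{-\nu}\le C\|Qw\|_{-\nu}$ on it \cite[Section 10.3]{H}. The closed graph theorem gives $l$, $C$ and $\psi\in\Cinfc(\R^{n+1}\setminus\widetilde K)$ with
\[
|w(y,0)|\le C\big(\|Qw\|_{-\nu}+\|\psi Qw\|_{\mathcal{C}^l}\big),\qquad w\in\Cinfc(\inte\widetilde M).
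\]
By the classical Hahn--Banach theorem, $P^+(D)U=\delta_{(y,0)}$ in $\inte\widetilde M$, where $U$ is the sum of an element of $H^\nu$ and a distribution supported in $\supp\psi$. If $\nu$ is large, $U$ is of class $\mathcal{C}^{k+m}$ near $K\times[-1,1]$.

Choose $\theta\in\Cinfc((-1,1))$ with $\theta(0)=1$, and put $\Gamma_\eps=\int U(\cdot,s)\theta(s)\esp^{is/\eps}\,ds$. Then (a) and (c) are clear, and (b) follows by integrating by parts in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_const}]
Each of (i) and (ii) implies (iii), since $\G(X)$ is embedded in the dual by integration.

(iii)$\Rightarrow$(iv). Suppose that (iv) fails for $K$. We can choose inductively $v_j\in\Gc(X)$ and nonnegative $\phi_j\in\Cinfc(X)$ with the following properties. We have $\supp P(-D)v_j\subseteq K$. The supports of the $\phi_j$ are locally finite, $\phi_j$ is positive at a point of $\supp v_j$, and $\supp\phi_j\cap\supp v_i=\emptyset$ for $i<j$. Multiplying by powers of $\varrho$, we may assume $\mP_{X,j}(P(-D)v_j)\le1$.

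A moderate net which is locally negligible in $L^2$ is negligible, by interpolation. Hence $\int\phi_j|v_j|^2\neq0$. We can therefore choose $b_1,b_2,\dots$ successively so that $f=\sum_j\varrho^{-b_j}\phi_j\overline{v_j}\in\G(X)$ satisfies $|\int fv_j|_\esp\ge j$. If $P(D)u=f$ in the dual, then $\int fv_j=u(P(-D)v_j)$. This is bounded in $j$, because $u$ is continuous on the generalized functions supported in $K$. We have a contradiction.

(iv)$\Rightarrow$(v). Apply (iv) to the slices $w(\cdot,s)$ of $w\in\Cinfc(X\times\R)$, and recall that $P(-D)$ is injective on test functions. This gives convexity for supports.

For singular supports, take $\phi\in\mathscr{S}(\R^{n+1})$ with $\widehat\phi=1$ near $0$, and let $\phi_\eps=\eps^{-n-1}\phi(\cdot/\eps)$. For $w\in\E'(X\times\R)$ the net $w_\eps=w*(\phi_\eps-\phi_{2\eps})$ is moderate. Its support as a generalized function is $\ssupp w$. Indeed, it is negligible where $w$ is smooth, and the converse follows from $w=w*\phi_1+\sum_{j\ge1}w_{2^{-j}}$.

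Suppose that $\ssupp P^+(-D)w\subseteq K\times[-R,R]$. For every bounded net $s_\eps$, the net $v_\eps=w_\eps(\cdot,s_\eps)$ defines $v\in\Gc(X)$ with $\supp P(-D)v\subseteq K$. So $\supp v\subseteq L$. As $s_\eps$ is arbitrary, $w_\eps$ is negligible on $(X\setminus L)\times\R$, and $\ssupp w\subseteq L\times\R$. The singular supports of $w$ and $P^+(-D)w$ have the same convex hull \cite[Theorem 7.3.9]{H}. Hence $\ssupp w\subseteq L\times[-R,R]$.

(v)$\Rightarrow$(i). Testing in the variable $s$ shows that $P(D)$ is surjective on $\D'(X)$, and so it is surjective on $\Cinf(X)$. By a theorem of Bonet and Doma\'nski \cite{BD}, condition (v) implies that the kernel of $P(D)$ in $\D'(X)$ has the property $(P\Omega)$. By \cite[Theorem 1.2]{DK1}, the kernel in $\Cinf(X)$ then has $(\Omega)$. Proposition \ref{prop_exact} gives (i).

(v)$\Rightarrow$(ii). Choose compact sets $K_j$ exhausting $X$, with $K_0=K_1=K_2=\emptyset$ and $K_j\cup L(K_j)\subseteq\inte K_{j+1}$. We first prove the following. If $j\ge1$ and $g\in\LL(\Gc(X),\Ct)$ vanishes near $K_{j+1}$, then there is $u\in\LL(\Gc(X),\Ct)$ such that $P(D)u=g$ in $\inte K_{j+3}$ and
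\begin{equation}\label{small}
|u(\varphi)|_\esp\le\esp^{-j}\mP_{X,0}(\varphi)\qquad\text{if }\supp\varphi\subseteq\inte K_{j-1}.
\end{equation}

Choose $r>0$ such that the closed $r$-neighborhoods of $K_{j-1}$ and $K_{j+3}$ lie in $K_j$ and $K_{j+4}$, respectively. Cover $K_{j+3}\cap\supp g$ by finitely many balls $B(y,r)$ with centers in this set. Take $\phi_y\in\Cinfc(B(y,r))$ whose sum is $1$ near this set. There are $k$ and $m$ such that $|g(\psi)|_\esp\le\esp^{m-j}\mP_{X,k}(\psi)$ for all $\psi$ supported in $K_{j+4}$.

The centers $y$ lie outside $L(K_j)$. Let $\Gamma^y_\eps$ be given by Lemma \ref{lem_fund} for $K=K_j$, $M=K_{j+4}$ and these $k,m$. For $\varphi\in\Gc(X)$, represented by test functions with a common compact support, put
\[
u(\varphi)=\sum_yg(\phi_y\Phi^y),\qquad\Phi^y_\eps(z)=\langle\Gamma^y_\eps,\varphi_\eps(\cdot+z-y)\rangle.
\]
By (c), $u$ is well defined, $\Ct$-linear and continuous. If $\supp\varphi\subseteq\inte K_{j+3}$, then (a) gives $u(P(-D)\varphi)=g(\sum_y\phi_y\varphi)=g(\varphi)$. If $\supp\varphi\subseteq\inte K_{j-1}$, we let the $z$-derivatives of $\Phi^y_\eps$ fall on $\Gamma^y_\eps$. By (b), $\mP_{X,k}(\phi_y\Phi^y)\le\esp^{-m}\mP_{X,0}(\varphi)$, and \eqref{small} follows.

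Now let $f\in\LL(\Gc(X),\Ct)$. Start with $g_1=f$, let $u_j$ correspond to $g_j$ as above, and put $g_{j+1}=g_j-P(D)u_j$. Then $g_{j+1}$ vanishes near $K_{j+2}$, so the construction continues. By \eqref{small}, the series $\sum_ju_j$ converges to a continuous functional on the generalized functions supported in any fixed compact set. Its sum $u$ belongs to $\LL(\Gc(X),\Ct)$, and $P(D)u=f$.
\end{proof}

\begin{corollary}
If $P(D)$ is surjective on $\G(X)$, then it is surjective on $\D'(X)$. The converse holds for $n=2$ and fails for every $n\ge3$. In the latter case there are $P$ and $X$ such that $P(D)$ is surjective on $\Cinf(X)$ and on $\D'(X)$, while $P(D)u=f$ has no solution in $\LL(\Gc(X),\Ct)$ for some $f\in\G(X)$.
\end{corollary}
\begin{proof}
Condition (v) implies surjectivity on $\D'(X)$. Kalmes proved that the converse holds for $n=2$ \cite{K1} and fails for every $n\ge3$ \cite{K2}. Apply Theorem \ref{thm_const}.
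\end{proof}

\section{The two strong topologies of a dual}
Let $\G$ be a locally convex topological $\Ct$-module. On $\LL(\G,\Ct)$, the topology $\beta$ is that of uniform convergence on weakly bounded subsets of $\G$, and $\beta_b$ is that of uniform convergence on bounded subsets. For locally convex vector spaces the two agree, by Mackey's theorem. In \cite{G1} they are shown to agree for $\G_E$ with $E$ normed, and the general case is left open.

\begin{theorem}\label{thm_Mackey}
\leavevmode
\begin{itemize}
\item[(i)] We have $\beta=\beta_b$ if $\G$ is ultra-pseudo-normed, and also if $\G=\G_E$ for a locally convex space $E$.
\item[(ii)] There is a Fr\'echet $\Ct$-module for which $\beta$ is strictly finer than $\beta_b$.
\end{itemize}
\end{theorem}
Let $\ell^\infty$ be the module of bounded sequences in $\Ct$, with $\|x\|=\sup_j|x_j|_\esp$. Let $t_n\in\ell^\infty$ have entries $0$ for $j<n$ and $1$ for $j\ge n$. The next lemma resembles Specker's theorem on homomorphisms $\mathbb{Z}^\N\to\mathbb{Z}$.

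\begin{lemma}\label{lem_slender}
Every $\Ct$-linear map $\Phi:\ell^\infty\to\Ct$ satisfies $\Phi(t_n)\to0$.
\end{lemma}
\begin{proof}
Otherwise there are $m$, an infinite set $I\subseteq\N$ and disjoint sets $S_n$, $n\in I$, accumulating at $0$, such that $|\Phi(t_n)_\eps|\ge\eps^m$ on $S_n$. Define $x\in\ell^\infty$ by $x_j=\sum_{n\in I,\,n\le j}1_{S_n}$. Then $1_{S_n}x=1_{S_n}t_n$, so $|\Phi(x)_\eps|\ge\eps^m/2$ for all small $\eps\in S_n$. A transversal $D$ consisting of such points has $1_D\Phi(x)\ne0$. But $1_Dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Mackey}]
(i) Let $\G$ be ultra-pseudo-normed and let $A\subseteq\G$ be weakly bounded. Its elements form a pointwise bounded family of functionals on the dual, which is complete. By the Banach--Steinhaus theorem \cite[Theorem 3.21]{G1}, $\sup_{u\in A}|v(u)|_\esp\le C\|v\|$ for all $v$. Here $\|v\|$ is the supremum of $|v|_\esp$ on a bounded set, so $\beta=\beta_b$.

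Now let $A\subseteq\G_E$ be weakly bounded. For each continuous seminorm $p$, its image in $\G_{E/\ker p}$ is weakly bounded. That image is bounded by \cite[Proposition 3.26]{G1}. Hence $A$ is bounded.

(ii) Let $\mathcal{H}$ consist of the tuples $u=(\lambda,x^1,x^2,\dots)$ with $\lambda\in\Ct$ and $x^k\in\ell^\infty$, only finitely many $x^k$ being nonzero. For each sequence $\gamma=(\gamma_k)_{k\ge0}$ of real numbers $\gamma_k\ge1$, and each $l\ge0$, put
\[
\mP_{l,\gamma}(u)=\max\Big\{|\lambda|_\esp,\ \max_k\|x^k\|,\ \gamma_0\limsup_{j\to\infty}\Big|\lambda-\sum_kx^k_j\Big|_\esp,\ \max_{1\le k\le l}\gamma_k\|x^k\|\Big\}.
\]
Take the direct sum of copies of $\mathcal{H}$ indexed by all such $\gamma$, with the ultra-pseudo-norms $\mP_l=\max_\gamma\mP_{l,\gamma}$. Let $\G$ be its completion. This is a Fr\'echet $\Ct$-module. The coordinates $\lambda_\gamma$ and $x^k_\gamma$ extend continuously to $\G$, and the inequalities
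\begin{equation}\label{coord}
|\lambda_\gamma(u)|_\esp\le\max\Big\{\frac{\mP_0(u)}{\gamma_0},\ \sup_k\|x_\gamma^k(u)\|\Big\},\qquad\|x^k_\gamma(u)\|\le\frac{\mP_k(u)}{\gamma_k}
\end{equation}
pass to the completion. Let $a_\gamma$ be the element whose only nonzero coordinate is $\lambda_\gamma=1$, and let $A$ be the set of all $a_\gamma$.

The set $A$ is weakly bounded. Indeed, let $|v|_\esp\le C\mP_l$, fix $\gamma$, and let $b_n$ be the element whose only nonzero coordinate is $x_\gamma^{l+1}=t_n$. Then $\mP_l(a_\gamma+b_n)=1$, and $v(b_n)\to0$ by Lemma \ref{lem_slender}. Hence $|v(a_\gamma)|_\esp\le C$.

Finally, let $B\subseteq\G$ be bounded, say $\mP_k\le C_k$ on $B$ for all $k$, and let $\delta>0$. Choose $\gamma$ with $\gamma_k\ge C_k/\delta$. By \eqref{coord}, $|\lambda_\gamma|_\esp\le\delta$ on $B$, whereas $\lambda_\gamma(a_\gamma)=1$. So the $\beta$-neighborhood $\{v:\sup_{u\in A}|v(u)|_\esp<1\}$ contains no $\beta_b$-neighborhood of $0$.
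\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} J. Bonet and P. Doma\'nski. Parameter dependence of solutions of differential equations on spaces of distributions and the splitting of short exact sequences. \emph{J. Funct. Anal.} 230 (2006), 329--381.
\bibitem{DK1} A. Debrouwere and T. Kalmes. Linear topological invariants for kernels of convolution and differential operators. arXiv:2204.11733.
\bibitem{DK2} A. Debrouwere and T. Kalmes. Linear topological invariants for kernels of differential operators by shifted fundamental solutions. arXiv:2301.02617.
\bibitem{DVV} A. Debrouwere, H. Vernaeve and J. Vindas. A nonlinear theory of infrahyperfunctions. \emph{Kyoto J. Math.} 59 (2019), 869--895.
\bibitem{G1} C. Garetto. Topological structures in Colombeau algebras: topological $\Ct$-modules and duality theory. \emph{Acta Appl. Math.} 88 (2005), 81--123.
\bibitem{G2} C. Garetto. Topological structures in Colombeau algebras: investigation of the duals of $\Gc(\Omega)$, $\G(\Omega)$ and $\GS(\R^n)$. \emph{Monatsh. Math.} 146 (2005), 203--226.
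\bibitem{G3} C. Garetto. Microlocal analysis in the dual of a Colombeau algebra: generalized wave front sets and noncharacteristic regularity. \emph{New York J. Math.} 12 (2006), 275--318.
\bibitem{G4} C. Garetto. Fundamental solutions in the Colombeau framework: applications to solvability and regularity theory. \emph{Acta Appl. Math.} 102 (2008), 281--318.
\bibitem{G5} C. Garetto. Closed graph and open mapping theorems for topological $\Ct$-modules and applications. \emph{Math. Nachr.} 282 (2009), 1159--1188.
\bibitem{G6} C. Garetto. Sufficient conditions of local solvability for partial differential operators in the Colombeau context. arXiv:0902.0508.
\bibitem{GV} C. Garetto and H. Vernaeve. Hilbert $\Ct$-modules: structural properties and applications to variational problems. \emph{Trans. Amer. Math. Soc.} 363 (2011), 2047--2090.
\bibitem{Hdiv} L. H\"ormander. On the division of distributions by polynomials. \emph{Ark. Mat.} 3 (1958), 555--568.
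\bibitem{H} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I, II}. Springer, Berlin, 1983.
\bibitem{K1} T. Kalmes. Some results on surjectivity of augmented differential operators. \emph{J. Math. Anal. Appl.} 386 (2012), 125--134.
\bibitem{K2} T. Kalmes. The augmented operator of a surjective partial differential operator with constant coefficients need not be surjective. \emph{Bull. Lond. Math. Soc.} 44 (2012), 610--614.
\bibitem{May} E. Mayerhofer. Spherical completeness of the non-archimedean ring of Colombeau generalized numbers. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 2 (2007), 769--783.
\bibitem{OV} M. Oberguggenberger and H. Vernaeve. Internal sets and internal functions in Colombeau theory. \emph{J. Math. Anal. Appl.} 341 (2008), 649--659.
\bibitem{V} H. Vernaeve. Ideals in the ring of Colombeau generalized numbers. \emph{Comm. Algebra} 38 (2010), 2199--2228.
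\bibitem{Vogt} D. Vogt. On the solvability of $P(D)f=g$ for vector valued functions. \emph{RIMS K\^oky\^uroku} 508 (1983), 168--182.
\bibitem{VW} D. Vogt and M. J. Wagner. Charakterisierung der Quotientenr\"aume von $s$ und eine Vermutung von Martineau. \emph{Studia Math.} 67 (1980), 225--240.
\end{thebibliography}

\end{document}
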